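\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\nrct}{n_{\rm RCT}}
\newcommand{\nec}{n_{\rm EC}}
\newcommand{\bpA}{\bar{\pi}_A}
\newcommand{\bpS}{\bar{\pi}_S}
\newcommand{\pS}{\pi_S}
\newcommand{\vR}{v_{\rm R}}
\newcommand{\vB}{v_{\rm B}}

\title{\bf Minimax Power and Sample Size for Hybrid Controlled Trials without Working Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prospective sample-size formulas for hybrid controlled trials describe the external controls by a few scalars, and convert these into a variance through working models for the sampling score and the outcome. We remove the working models and determine exactly what such scalars can guarantee. With $n_0$ randomized controls, $\nec$ external controls, overlap coefficient $\phi$ and constant conditional second moment $\sigma_0^2$, the worst-case variance of the weighted control mean is $\sigma_0^2\{(1-\phi^2)/n_0+\phi^2/(n_0+\nec)\}$. We extend this to a closed form for the minimax power under heteroscedasticity, unequal variances across data sources, and bounded outcome drift. A discounted weighting estimator attains this power asymptotically, with a known or an estimated sampling score, and no test does better. At conventional error rates, the resulting sample size is also a necessary one for every test in finite samples. For binary outcomes without drift, the exact worst case is the value of a finite-dimensional program. In a lung cancer trial, the logit-normal model gives 173 randomized patients, whereas the guaranteed power requires 203.
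\end{abstract}

\noindent{\it Keywords:} Bhattacharyya coefficient; External control; Inverse probability weighting; Least favorable distribution; Outcome drift.

\section{Introduction}

A hybrid controlled trial (HCT) supplements the control arm of a randomized controlled trial (RCT) with external controls (ECs), so that fewer patients need to be randomized \citep{pocock}. The size of the saving depends on how closely the ECs resemble the trial population. That population has not been observed when the sample size is fixed, so the resemblance can usually be described only by a few numbers.

Existing methods fill the gap with further specifications. \citet{gao} plan with the semiparametric efficient estimator of \citet{li}, whose variance involves a density-ratio function and conditional variance functions. \citet{liu} reduce the design of an observational study to an overlap coefficient $\phi$ and a correlation coefficient $\rho$, and \citet{yang} treat time-to-event outcomes; both rely on a parametric law for the propensity score. For HCTs, \citet{zhu} show that five conventional inputs and the three scalars $(\nec,\phi,\rho)$ determine the variance of an inverse probability weighting (IPW) estimator. Their result assumes a known, logit-normal sampling score, a linear or logistic outcome model, equal conditional second moments across data sources, and no outcome drift. It leaves open how much power can be lost when these conditions fail, and whether another analysis would need fewer patients.

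We answer both questions by solving the minimax problem. We fix scalar design inputs, allow every distribution compatible with them, and find the largest power that a valid test can guarantee. The answer is the closed form \eqref{eq:D}. It involves $\nec$, $\phi$, and a homogeneity coefficient $\psi$ that takes the place of $\rho$. Two optional tolerances allow for outcome drift and for noisier ECs.

Our setting is that of \citet{zhu}, and three other lines of work bear on the solution. First, for a constant variance, the Cauchy--Schwarz step in Lemma~\ref{lem} is the comparison of harmonic and Hellinger overlap used in bridge sampling \citep{meng}. We need a variance-weighted version, together with distributions that attain it. Second, subtracting the worst-case bias from a linear estimator, and proving optimality by a two-point argument, are ideas of \citet{donoho} and \citet{armstrong}. For external data, \citet{yi} use a bias-adjusted test, \citet{kimura} choose a discount under a bias bound and find a threshold beyond which nothing should be borrowed, and \citet{when} derives the maximin test for two jointly normal estimates. Third, \citet{yao} study adaptive minimax estimation under functional drift, for fixed covariate distributions. In our problem the covariate distributions and the variance function are also chosen adversarially, as they must be for a guarantee given before enrollment. Table~\ref{tab:lit} summarizes the comparison.

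\begin{table}[t]
\centering\small
\caption{Approaches to planning a trial with external data.}\label{tab:lit}
\begin{tabularx}{\textwidth}{>{\raggedright\arraybackslash}p{4.2cm}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{2cm}>{\raggedright\arraybackslash}X}
\toprule
Literature & Source of the variance & Drift & Result\\
\midrule
\citet{gao} & Nuisance functions & None & Power of the efficient estimator\\
\citet{zhu} & Scalars and working models & None & Power of the IPW estimator\\
\citet{kimura}; \citet{when} & Specified variances of estimates & Bounded & Optimal discount; maximin test\\
\midrule
This paper & Scalars only & Bounded & Minimax power over all tests\\
\bottomrule
\end{tabularx}
\end{table}

We make three contributions. First, we find the exact worst case of the IPW variance of \citet{zhu} with no sampling or outcome model (Theorem~\ref{thm:var}). Second, we find the minimax power over all tests, a test that attains it, and a finite-sample converse (Theorem~\ref{thm:main}, our main result). Third, we give sharp counterparts of their variance formulas for binary and continuous outcomes, and solve the drift-free binary minimax problem (Theorems~\ref{thm:bin} and~\ref{thm:con}).

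\section{Hybrid Controlled Trials}

The data are three independent i.i.d.\ samples of covariates and outcomes $(X,Y)$: a set $\mathcal T$ of $n_1$ treated patients, a set $\mathcal C$ of $n_0$ randomized controls, and a set $\mathcal E$ of $\nec$ ECs. Write $\nrct=n_0+n_1$, $n=\nrct+\nec$, $\bpA=n_1/\nrct$ and $\bpS=\nrct/n$, and assume $\bpA,\bpS\in(0,1)$. Let $S=1$ indicate the RCT population and $S=0$ the EC population. The estimand is
\[
\tau=\theta_1-\theta_0,\qquad \theta_a=\E\{Y(a)\mid S=1\}.
\]

The covariates have law $P$ in the RCT and $Q$ among the ECs. We write $p,q$ for their densities with respect to a common measure, which we omit from integrals. The sampling score is $\pS=\nrct p/(\nrct p+\nec q)$. Let $\mu_a(x)$ and $\varsigma_a^2(x)$ be the conditional mean and variance of $Y(a)$ given $X=x$ in the RCT, and let $\mu_E(x)$ and $\varsigma_E^2(x)$ be those of $Y(0)$ among the ECs. Where only one of $p,q$ is positive, we take the two conditional laws of $Y(0)$ to be equal. The \emph{outcome drift} is $\delta=\mu_E-\mu_0$.

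\begin{assumption}[Randomization and consistency]\label{a1}
Observations in $\mathcal T$ and $\mathcal C$ are distributed as $(X,Y(1))$ and $(X,Y(0))$ given $S=1$. Observations in $\mathcal E$ are distributed as $(X,Y(0))$ given $S=0$. Outcomes have finite variance.
\end{assumption}

\begin{assumption}[Bounded drift]\label{a2}
$\E_Q(\delta^2/\varsigma_E^2)\le\Delta^2$ for a given $\Delta\ge0$, where $0/0=0$.
\end{assumption}

\begin{assumption}[Bounded variance ratio]\label{a3}
$\varsigma_E\le\lambda\varsigma_0$ for a given $\lambda\ge1$.
\end{assumption}

The conditions of \citet{zhu} imply these with $(\Delta,\lambda)=(0,1)$. We do not assume positivity of the sampling score.

For a discount $c\in[0,1]$, put $k=c\,\nec/n_0$ and
\[
\omega=\frac{p}{p+kq}=\frac{(1-\bpA)\pS}{(1-\bpA)\pS+c(1-\pS)},
\]
with $\omega\equiv1$ if $c=0$. Given a centering function $\hat g$ and residuals $\hat R_i=Y_i-\hat g(X_i)$, we use
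\begin{equation}\label{eq:est}
\hat\tau_c=\frac1{n_1}\sum_{i\in\mathcal T}\hat R_i-\frac1{n_0}\sum_{i\in\mathcal C}\hat\omega(X_i)\hat R_i-\frac1{\nec}\sum_{i\in\mathcal E}k\,\hat\omega(X_i)\hat R_i .
\end{equation}
We treat two analyses together. In each, $g$ denotes the target of $\hat g$, and $R=Y-g(X)$.

\begin{description}
\item[Analysis K (known score).] Here $\hat\omega=\omega$ and $g\equiv\theta_0$. The constant $\hat g$ is the mean of the control outcomes with weights $\omega$ on $\mathcal C$ and $c\,\omega$ on $\mathcal E$. For $c=1$, \eqref{eq:est} is the H\'ajek IPW estimator used by \citet{zhu}; see \citet{valancius}.
\item[Analysis E (estimated score).] Here $g=\mu_0$, and $\hat\omega$ is computed from an estimate $\hat\pi_S\in[0,1]$. Each sample, taken to be of even size, is split in half. The functions $\hat g$ and $\hat\pi_S$ used on one half are fitted on the other \citep{dml}.
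\end{description}

In asymptotic statements the distribution may change with $n$. We call a sequence of distributions \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] $R^2$ is uniformly integrable in each sample, and $\E_P(\varsigma_1^2)$ is bounded away from zero.
\item[(R2)] In Analysis E only: the $L^2(P+Q)$ errors of $\hat g$ and $\hat\pi_S$ are $o_p(1)$, and their product is $o_p(n^{-1/2})$.
\end{enumerate}

\section{Power and Sample Size Calculations}

\subsection{Overlap and Homogeneity Coefficients}

Let $s^2(x)=\E[\{Y(0)-g(x)\}^2\mid X=x,S=1]$. The investigator specifies $\sigma_0,\sigma_1>0$, $\phi\in(0,1)$ and $\psi\in(0,1]$ such that
\begin{equation}\label{eq:design}
\begin{gathered}
\V\{Y(1)-g(X)\mid S=1\}\le\sigma_1^2,\qquad \E_P(s^2)\le\sigma_0^2,\\
\int\sqrt{pq}\ge\phi,\qquad \E_P(s)\ge\psi\{\E_P(s^2)\}^{1/2}.
\end{gathered}
\end{equation}
The integral is the Bhattacharyya coefficient, and equals the overlap coefficient of \citet{liu} and \citet{zhu}. We call $\psi$ the \emph{homogeneity coefficient}; one may take $\psi=1$ when $s$ is constant. The two coefficients will enter only through the \emph{effective overlap} $\gamma$ and the function $B$, where
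\begin{equation}\label{eq:gamma}
\gamma=\Bigl\{\phi\psi-\sqrt{(1-\phi^2)(1-\psi^2)}\Bigr\}_+,\qquad
B(\gamma)=\frac{1-\gamma^2}{n_0}+\frac{\gamma^2}{n_0+\nec}.
\end{equation}

\begin{remark}[Specifying the inputs]
In Analysis K, $\sigma_0^2$ and $\sigma_1^2$ are the usual marginal variances. By Jensen's inequality, one may always take $\psi$ to be the ratio of the mean absolute deviation of $Y(0)$ to its standard deviation. This ratio is $\sqrt{2/\pi}$ for a normal outcome. In Analysis E, $s=\varsigma_0$, so homoscedastic errors give $\psi=1$ and $\gamma=\phi$, whatever the regression function. If the conditional treatment effect is constant, $\sigma_0^2$ and $\sigma_1^2$ are then residual variances, and the marginal variances are valid conservative inputs.
\end{remark}

Suppose that $g\equiv\theta_0$, $\Delta=0$ and $\varsigma_E=\varsigma_0$. Theorem~1 of \citet{zhu} gives the asymptotic variance $V/n$ of the IPW estimator, where $V=V_1+V_0$ and
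\begin{equation}\label{eq:V}
\frac{V_1}{n}=\frac{\V\{Y(1)\mid S=1\}}{n_1},\qquad
\frac{V_0}{n}=\frac{1}{n\bpS^2}\E\left[\frac{\pS(X)^2\{Y(0)-\theta_0\}^2}{1-\bpA\pS(X)}\right]=\int\frac{s^2p^2}{n_0p+\nec q}.
\end{equation}
The expectation is over the pooled population. Formula \eqref{eq:V} treats group sizes as random; with fixed group sizes it is an upper bound, exact when $\mu_0$ is constant.

\begin{theorem}[Worst-case variance of the IPW estimator]\label{thm:var}
Over all such distributions that satisfy \eqref{eq:design},
\[
\sup\frac Vn=\frac{\sigma_1^2}{n_1}+\sigma_0^2\left\{\frac{1-\gamma^2}{n_0}+\frac{\gamma^2}{n_0+\nec}\right\}.
\]
If $\gamma>0$, the supremum is attained with one binary covariate and constant conditional means.
\end{theorem}

The worst-case control variance is thus an average of the fully pooled variance and the variance without borrowing, with weight $\gamma^2$ on the former.

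\subsection{Power Formula}

Fix a design effect $\tau_*>0$ and a one-sided level $\alpha\in(0,1/2)$. Let $\mathcal H_0$ be the set of all distributions satisfying Assumptions~\ref{a1}--\ref{a2} with $\tau\le0$. Let $\mathcal H_1$ be the set of those satisfying Assumptions~\ref{a1}--\ref{a3} and \eqref{eq:design} with $\tau\ge\tau_*$. Define
\[
\vR=\frac{\sigma_1^2}{n_1}+\frac{\sigma_0^2}{n_0},\qquad
f=\frac{\sigma_0^2}{n_0\vR},\qquad
t=\frac{\gamma f\tau_*}{\sigma_0},\qquad
H=\frac{1-\gamma^2f}{n_0}+\frac{\lambda^2}{\nec}.
\]
Here $\vR$ is the variance without ECs, and $f$ is the share of it due to the control arm; $f=\bpA$ when $\sigma_0=\sigma_1$. Define $D>0$ and the discount $c_*$ by
\begin{equation}\label{eq:D}
D^2=\frac{\tau_*^2}{\vR}+\frac{(t-2\lambda\Delta)_+^2}{H},\qquad
c_*=\begin{cases}\displaystyle\left(\lambda^2+\frac{2\lambda\Delta\,\nec H}{t-2\lambda\Delta}\right)^{-1},&t>2\lambda\Delta,\\[2mm]0,&\text{otherwise.}\end{cases}
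\end{equation}

Let $\hat\nu_1^2,\hat\nu_0^2,\hat\nu_E^2$ be the sample variances of the summands in the three sums in \eqref{eq:est}, with $c=c_*$, and put $\hat v=\hat\nu_1^2/n_1+\hat\nu_0^2/n_0+\hat\nu_E^2/\nec$. Our test rejects when
\begin{equation}\label{eq:test}
\hat\tau_{c_*}-\Delta\hat\nu_E>z_{1-\alpha}\,\hat v^{1/2}.
\end{equation}
Limits are taken as $n\to\infty$ with $\bpA,\bpS,\sigma_0,\sigma_1,\phi,\psi,\lambda$, $\sqrt n\,\tau_*$ and $\sqrt n\,\Delta$ fixed. Then $D$ and $c_*$ do not depend on $n$.

\begin{theorem}[Minimax power and sample size]\label{thm:main}
The following hold for both Analysis K and Analysis E.
\begin{enumerate}
\item[(a)] The rejection probability of \eqref{eq:test} has limit superior at most $\alpha$ along every regular sequence in $\mathcal H_0$. It has limit inferior at least
\[
\Phi(D-z_{1-\alpha})
\]
along every regular sequence in $\mathcal H_1$.
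\item[(b)] For every $\varepsilon>0$ there is a pair of regular sequences, one in $\mathcal H_0$ and one in $\mathcal H_1$, with this property: any test whose rejection probability has limit superior at most $\alpha$ along the first has power at most $\Phi(D-z_{1-\alpha})+\varepsilon+o(1)$ along the second. The pair has one binary covariate and conditionally normal outcomes, and the test may use knowledge of $P$, $Q$ and the variance functions.
\item[(c)] Suppose $\alpha\le\beta<1/2$ and $(z_{1-\alpha}+z_{1-\beta})\Phi'(z_{1-\beta})\le2-4\beta$. This holds whenever $0.0005\le\alpha\le\beta\le0.2$. At any finite sample sizes for which $D<z_{1-\alpha}+z_{1-\beta}$, no test of level $\alpha$ on $\mathcal H_0$ has power at least $1-\beta$ throughout $\mathcal H_1$.
\end{enumerate}
\end{theorem}

For fixed $\bpA$ and $\nec$, the quantity $D^2$ increases strictly from $0$ to $\infty$ with $\nrct$. The minimax sample size is therefore the unique positive solution of $D=z_{1-\alpha}+z_{1-\beta}$, which reduces to a quadratic equation in $\nrct$. The level guarantee in (a) requires a valid $\Delta$, but holds even if $\phi$, $\psi$ or $\lambda$ is misspecified.

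\begin{remark}[No drift]
If $(\Delta,\lambda)=(0,1)$, then $D^2=\tau_*^2/\{\sigma_1^2/n_1+\sigma_0^2B(\gamma)\}$, and $c_*=1$ whenever $\gamma>0$. The IPW estimator is then minimax among all tests. With equal variances, an unlimited supply of ECs reduces the required $\nrct$ by exactly the fraction $\bpA\gamma^2$.
\end{remark}

\begin{remark}[Discount and tipping point]
\citet{zhu} discount the EC sample size by an elicited factor. Formula \eqref{eq:D} gives the optimal discount for a stated drift bound. ECs improve the guaranteed power if and only if $2\lambda\Delta<\gamma f\tau_*/\sigma_0$. As in \citet{kimura}, the threshold does not depend on $\nec$. Covariate shift and heteroscedasticity multiply it by $\gamma$.
\end{remark}

\begin{remark}[Why $\psi$ is needed]
When $\Delta=0$, the least favorable alternatives have constant $\mu_0=\mu_E$. Hence the correlation $\rho$ between $Y(0)$ and the logit of the sampling score is zero. Also, $\gamma=0$ whenever $\psi^2\le1-\phi^2$. Without a restriction on the variance function, the inputs $(\nec,\phi,\rho=0)$ therefore guarantee no gain over the RCT alone, however close $\phi$ is to one.
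\end{remark}

\subsection{Binary Outcome}

For a binary outcome, the range of $Y$ already restricts the variance function, so neither $\psi$ nor $\rho$ is needed. Take $\Delta=0$, and fix response rates $\theta_0$ and $\theta_1=\theta_0+\tau_*$ in $(0,1)$. Let $\mathcal B$ be the class of binary-outcome distributions with these rates, with $\int\sqrt{pq}\ge\phi$, and with $\V_P(d)\le\sigma_\tau^2$, where $d=\mu_1-\mu_0$. The choice $\sigma_\tau=1$ imposes no restriction, and $\sigma_\tau=0$ means a constant risk difference.

Define
\begin{equation}\label{eq:vB}
\vB=\sup\E\left\{\frac{\mu_1(1-\mu_1)}{n_1}+\frac{\mu_0(1-\mu_0)}{n_0+\nec L}+\frac{(\mu_1-\mu_0-\tau_*)^2}{\nrct}\right\}.
\end{equation}
The supremum is over random vectors $(\mu_0,\mu_1,L)\in[0,1]^2\times[0,\infty)$ with $\E\mu_a=\theta_a$, $\E\sqrt L\ge\phi$, $\E L\le1$ and $\V(\mu_1-\mu_0)\le\sigma_\tau^2$. With $L=q/p$, the expectation is the efficiency bound of \citet{li}. Their augmented estimator can be written as
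\[
\hat\tau_{\rm B}=\hat\tau_1-(1-\bpA)\Bigl\{\frac1{n_1}\sum_{i\in\mathcal T}\hat d(X_i)-\frac1{n_0}\sum_{i\in\mathcal C}\hat d(X_i)\Bigr\},
\]
where $\hat\tau_1$ is from Analysis E and $\hat d\in[-1,1]$ is cross-fitted. For this estimator, regularity also includes $\|\hat d-d\|_{L^2(P)}=o_p(1)$. Its variance is estimated from the summands in the three samples, as before.

\begin{theorem}[Worst case for binary outcomes]\label{thm:bin}
\leavevmode
\begin{enumerate}
\item[(a)] Put $p_1=\theta_0$ and $p_0=1-\theta_0$. Over all drift-free binary control outcomes with rate $\theta_0$ and overlap at least $\phi$,
\[
\max\frac{V_0}{n}=\frac{\theta_0(1-\theta_0)}{n_0}-\frac{\nec}{n_0}\min\sum_{y=0}^1\frac{(y-\theta_0)^2r_y^2}{n_0p_y+\nec q_y}.
\]
The minimum is the convex program over $q_y\ge0$, $q_0+q_1=1$, $0\le r_y\le\sqrt{p_yq_y}$ and $r_0+r_1\ge\phi$. The maximum lies between $\theta_0(1-\theta_0)B(\phi)$ and $\theta_0(1-\theta_0)B(\gamma)$, with $\gamma$ computed from $\psi=2\sqrt{\theta_0(1-\theta_0)}$.
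\item[(b)] Let $n\to\infty$ as above, with $\theta_0$ fixed. The Wald test based on $\hat\tau_{\rm B}$ has asymptotic level $\alpha$ along regular drift-free binary null sequences. Its power is at least $\Phi(\tau_*\vB^{-1/2}-z_{1-\alpha})+o(1)$ along regular sequences in $\mathcal B$. For every $\varepsilon>0$ there is a pair of such sequences along which no test of asymptotic level $\alpha$ exceeds this power by more than $\varepsilon+o(1)$.
\item[(c)] Seven support points suffice in \eqref{eq:vB}. With $v_\phi=\theta_1(1-\theta_1)/n_1+\theta_0(1-\theta_0)B(\phi)$,
\[
v_\phi\le\vB\le v_\phi+(\theta_0-\tfrac12)^2\{B(\phi)-B(1)\}+\sigma_\tau^2/\nrct .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Known and estimated scores]
Part (a) concerns the known-score IPW estimator, and part (b) concerns tests that do not know $P$. Planning with the known-score variance need not be conservative. Suppose $P=Q$, $\bpA=\theta_0=1/2$, $\mu_0\in\{0,1\}$ and $\mu_1=1-\mu_0$. The efficiency bound is then $1/\nrct$, which exceeds $V/n$. This parallels the role of a known propensity score for the effect on the treated \citep{hahn}.
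\end{remark}

\subsection{Continuous Outcome}

Finally, we keep exactly the inputs and outcome model of Theorem~3 of \citet{zhu}, and remove only the normality of $W=\operatorname{logit}\pS(X)$. The model is
\begin{equation}\label{eq:lin}
Y(0)=a+bW+e,\qquad \E(e\mid W,S)=0,\qquad \V(e\mid W,S)=\sigma_e^2 .
\end{equation}
Its inputs are $\sigma_Y^2=\V\{Y(0)\mid S=1\}$ and the pooled correlation $\rho=\operatorname{cor}\{W,Y(0)\}\in(-1,1)$.

\begin{theorem}[Worst case for the linear model]\label{thm:con}
Over all models \eqref{eq:lin} with given $\sigma_Y^2$ and $\rho$, overlap at least $\phi$, and $0<\V(W)<\infty$,
\[
\sup\frac{V_0}{n}=\sigma_Y^2B(\gamma_\rho),\qquad
\gamma_\rho^2=\phi^2\,\frac{\bpS(1-\rho^2)}{\bpS(1-\rho^2)+\rho^2}.
\]
\end{theorem}

\section{Application}

We revisit the INJeCT-LUNG design studied by \citet{zhu}. Its inputs are $\theta_0=0.485$, $\tau_*=0.118$, $\bpA=0.75$, $\alpha=0.10$, power $0.80$ and $\nec=300$. Like them, we treat the endpoint as binary and ignore censoring. Without ECs, the trial needs 427 patients. Table~\ref{tab:app} evaluates the asymptotic formulas, before rounding to randomization blocks.

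\begin{table}[t]
\centering\small
\caption{Required $\nrct$ in the application. The logit-normal sizes are those reported by \citet{zhu} for $\rho=0$, and their power is computed from $v_\phi$. The minimax sizes use Theorem~\ref{thm:bin}(c) with $\sigma_\tau=0$; its two bounds give the same integer. The last column uses the upper bound in Theorem~\ref{thm:bin}(a), and needs no restriction on $\mu_0$ or $\mu_1$.}\label{tab:app}
\begin{tabular}{ccccc}
\toprule
$\phi$ & Logit-normal size & Its power at $v_\phi$ & Minimax size & Sufficient for known-score IPW\\
\midrule
0.95 & 153 & 0.772 & 172 & 178\\
0.90 & 173 & 0.759 & 203 & 211\\
0.80 & 217 & 0.755 & 257 & 265\\
\bottomrule
\end{tabular}
\end{table}

At $\phi=0.90$, the logit-normal design can fall about four percentage points short of its target. The distribution responsible has the stated overlap and $\rho=0$, and satisfies both logistic working models. Among the modeling assumptions, only the normality of $W$ fails. With a constant risk difference, 30 more patients are needed, and suffice, to restore the guarantee.

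Drift is more costly. Consider a continuous outcome with the same means and variances, with $\phi=0.90$ and $\psi=\lambda=1$. For $\Delta=0$, $0.02$ and $0.04$, formula \eqref{eq:D} gives 203, 273 and 347 patients. The ECs give no guaranteed gain once $\Delta$ exceeds about $0.081$.

\section{Discussion}

Scalar design inputs do not determine the variance in an HCT, but they do determine the best power that can be guaranteed. That power has a closed form, and a discounted weighting estimator attains it. A model-based calculation remains appropriate when its models are trusted, and comparison with \eqref{eq:D} shows how much of the projected saving rests on them.

Some limitations remain. First, the converse in Theorem~\ref{thm:main}(c) is exact in finite samples, but attainment is asymptotic, and we have not studied small-sample accuracy by simulation. Second, Analysis E needs the usual product-rate condition (R2). Some condition of this kind is to be expected when both nuisance functions are unknown \citep{robins}. Third, the converse under drift uses normal outcomes. For binary outcomes with $\Delta>0$, Theorem~\ref{thm:main}(a) gives a valid design, but we have not shown that it is the smallest. Fourth, censored outcomes are not covered.

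\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:var}}

\begin{lemma}[Extremal overlap]\label{lem}
Let $k>0$, $\phi\in(0,1)$, $\psi\in(0,1]$ and $\omega=p/(p+kq)$. If $p$, $q$ and $s\ge0$ satisfy the last three conditions in \eqref{eq:design}, then
\begin{equation}\label{eq:key}
\E_P(\omega s^2)\le\sigma_0^2\left(1-\frac{\gamma^2k}{1+k}\right).
\end{equation}
If $\gamma>0$, there are strictly positive $p,q,s$ on two points that give equality in those conditions and in \eqref{eq:key}, and satisfy
\begin{equation}\label{eq:ext}
(1+k)\,s\sqrt{pq}=\gamma\sigma_0\,(p+kq).
\end{equation}
\end{lemma}

\begin{proof}
By scaling, we may assume $\E_P(s^2)=\sigma_0^2=1$. Then $\sqrt p$, $\sqrt q$ and $s\sqrt p$ are unit vectors in $L^2$. The angle between $\sqrt p$ and $\sqrt q$ is at most $u=\arccos\phi$, and the angle between $\sqrt p$ and $s\sqrt p$ is at most $w=\arccos\psi$. The triangle inequality for angles and nonnegativity give $\int s\sqrt{pq}\ge\{\cos(u+w)\}_+=\gamma$. By Cauchy--Schwarz,
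\[
1-\E_P(\omega s^2)=k\int\frac{s^2pq}{p+kq}\ge\frac{k\left(\int s\sqrt{pq}\right)^2}{\int(p+kq)}\ge\frac{k\gamma^2}{1+k}.
\]

Now let $\gamma>0$, so that $u>0$ and $u+w<\pi/2$. For $x\in[w,\pi/2-u]$, consider the vectors
\begin{gather*}
\sqrt p=(\cos x,\ \sin x),\qquad \sqrt q=(\cos(x+u),\ \sin(x+u)),\\
s\sqrt p=(\cos(x-w),\ \sin(x-w)).
\end{gather*}
They have the required inner products. The values of $s\sqrt{pq}/(p+kq)$ at the two points are
\[
\frac{\cos(x-w)\cos(x+u)}{\cos^2x+k\cos^2(x+u)}
\qquad\text{and}\qquad
\frac{\sin(x-w)\sin(x+u)}{\sin^2x+k\sin^2(x+u)} .
\]
Both are continuous on the interval, because $u>0$. At $x=w$ the first is positive and the second is zero. At $x=\pi/2-u$ the reverse holds. Hence they agree at an interior point, where all coordinates are positive. The numerators sum to $\gamma$ and the denominators to $1+k$, so the common value is $\gamma/(1+k)$. This is \eqref{eq:ext}, and it gives equality in both inequalities above.
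\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Take $k=\nec/n_0$. By \eqref{eq:V}, $V_0/n=\E_P(\omega s^2)/n_0$, and \eqref{eq:key} bounds this by $\sigma_0^2B(\gamma)$. If $\gamma>0$, equality holds for the two-point triple of Lemma~\ref{lem}, with $Y(0)\mid X\sim N(0,s^2(X))$ in both populations and $\V\{Y(1)\mid S=1\}=\sigma_1^2$. If $\gamma=0$, apply this construction with larger values of $\psi$ for which $\gamma\downarrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Throughout, $c=c_*$ and $k=c_*\nec/n_0$. We repeatedly use $\omega(p+kq)=p$.

\medskip\noindent\textbf{Algebraic identities.}
Suppose $c_*>0$, and set
\[
\eta=2\lambda\Delta,\quad \xi=\frac{t-\eta}{H},\quad \epsilon=\frac\eta\xi,\quad h=\frac{\gamma\sigma_0}{n_0},\quad \Sigma=\frac{1+k}{kn_0},\quad \bar v=\vR-\frac{h^2}{\Sigma}.
\]
The definitions give
\[
\frac1{kn_0}=\frac{\lambda^2}{\nec}+\epsilon,\qquad t=\frac{\tau_*h}{\vR},\qquad \Sigma-\frac{h^2}{\vR}=H+\epsilon=\frac t\xi .
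\]
Hence $\bar v\Sigma=\tau_*h/\xi$. Since $1/\bar v=1/\vR+h^2/(\vR\bar v\Sigma)$, we obtain
\begin{equation}\label{eq:id}
\frac{\tau_*h}{\bar v\Sigma}=\xi,\qquad \frac{\tau_*^2}{\bar v}=\frac{\tau_*^2}{\vR}+t\xi=D^2+\eta\xi .
\end{equation}
For a triple $(p,q,s)$ satisfying \eqref{eq:design}, put
\[
J=k^2\E_Q(\omega^2s^2),\qquad v'=\frac{\sigma_1^2}{n_1}+\frac{\E_P(\omega^2s^2)}{n_0}+\frac{\lambda^2J}{\nec}.
\]
We have $\E_P(\omega^2s^2)+J/k=\E_P(\omega s^2)$, so Lemma~\ref{lem} gives
\begin{equation}\label{eq:vp}
v'+\epsilon J=\frac{\sigma_1^2}{n_1}+\frac{\E_P(\omega s^2)}{n_0}\le\bar v ,
\end{equation}
with equality for the extremal triple. As $\eta^2=\eta\xi\cdot\epsilon$, Cauchy--Schwarz and \eqref{eq:id} yield
\begin{equation}\label{eq:cs}
D\sqrt{v'}+\eta\sqrt J\le(D^2+\eta\xi)^{1/2}(v'+\epsilon J)^{1/2}\le\tau_* .
\end{equation}

\medskip\noindent\textbf{Asymptotic linearity.}
Let $c_*\ge0$, and consider a regular sequence satisfying Assumptions~\ref{a1}--\ref{a2}. Let $\tilde\tau$ be \eqref{eq:est} with $(g,\omega)$ in place of $(\hat g,\hat\omega)$. Its summands in the three samples are $R$, $\omega R$ and $k\omega R$. Denote their variances by $\nu_1^2,\nu_0^2,\nu_E^2$, and let
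\[
v=\V(\tilde\tau)=\nu_1^2/n_1+\nu_0^2/n_0+\nu_E^2/\nec .
\]
By (R1), $nv$ is bounded above and away from zero. The mean of $\tilde\tau$ is $\tau-b$, where $b=k\E_Q(\omega\delta)$. By Cauchy--Schwarz and Assumption~\ref{a2},
\begin{equation}\label{eq:bias}
|b|\le\Delta\{\E_Q(k^2\omega^2\varsigma_E^2)\}^{1/2}\le\Delta\nu_E .
\end{equation}
The weights are bounded, so (R1) implies Lindeberg's condition. Thus $N_n=(\tilde\tau-\tau+b)/\sqrt v$ converges in law to $N(0,1)$.

We next show that $\hat\tau_c-\tilde\tau=o_p(n^{-1/2})$. In Analysis K, let
\[
M=\frac1{n_0}\sum_{i\in\mathcal C}\omega(X_i)+\frac k\nec\sum_{i\in\mathcal E}\omega(X_i).
\]
It has mean one, so $M=1+O_p(n^{-1/2})$. Also, $M(\hat g-\theta_0)$ has mean $b=O(n^{-1/2})$ and variance $O(n^{-1})$. Therefore $\hat\tau_c-\tilde\tau=(\hat g-\theta_0)(M-1)=O_p(n^{-1})$.

In Analysis E, consider one half of the data and condition on the other half. For fixed $c$, $\omega$ is a Lipschitz function of $\pS$, so (R2) also holds for $\hat\omega$. In each sample,
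\[
\hat\omega\hat R-\omega R=(\hat\omega-\omega)R-\hat\omega(\hat g-g).
\]
For every $K$, the first term has conditional second moment at most $K^2\E(\hat\omega-\omega)^2+\E\{R^2 1(|R|>K)\}$. By (R1) and (R2), the estimated and oracle summands therefore differ by $o_p(1)$ in $L^2$. Chebyshev's inequality shows that the centered averages of these differences are $o_p(n^{-1/2})$. The conditional mean of the difference of the two estimators on this half is
\[
\int(\mu_0-\hat g)(\omega-\hat\omega)(p+kq)-k\,\E_Q\{(\hat\omega-\omega)\delta\}.
\]
The first term is $o_p(n^{-1/2})$ by (R2). The second is at most $k\Delta[\E_Q\{(\hat\omega-\omega)^2\varsigma_E^2\}]^{1/2}=o_p(n^{-1/2})$ in absolute value.

In both analyses, the mean squared difference between estimated and oracle summands is $o_p(1)$. The weak law for uniformly integrable arrays then gives $\hat\nu_j-\nu_j=o_p(1)$ for $j=1,0,E$. Consequently,
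\begin{equation}\label{eq:stat}
\frac{\hat\tau_c-\tau-\Delta\hat\nu_E}{\hat v^{1/2}}=N_n-\frac{b+\Delta\nu_E}{\sqrt v}+o_p(1),\qquad 0\le b+\Delta\nu_E\le2\Delta\nu_E .
\end{equation}

\medskip\noindent\textbf{Level and power: part (a).}
If $\tau\le0$, the level claim follows from \eqref{eq:stat}. On $\mathcal H_1$, it suffices by \eqref{eq:stat} to show that
\begin{equation}\label{eq:need}
D\sqrt v+2\Delta\nu_E\le\tau_*+o(n^{-1/2}).
\end{equation}
If $c_*=0$, then $\nu_E=0$, $v\le\vR$ and $D^2=\tau_*^2/\vR$, so \eqref{eq:need} holds.

Suppose $c_*>0$. The measure with density $k\omega q$ is dominated by both $P$ and $kQ$. Since $\delta=(\mu_E-g)-(\mu_0-g)$, Jensen's inequality and (R1) make $\delta^2$ uniformly integrable under this measure. Moreover, $\E_Q|\delta|\le\Delta\{\E_Q(\varsigma_E^2)\}^{1/2}\to0$. It follows that $\E_Q(\omega^2\delta^2)\to0$. By Assumption~\ref{a3},
\[
\E\{(R-\delta)^2\mid X,S=0\}=\varsigma_E^2+(\mu_0-g)^2\le\lambda^2s^2 .
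\]
Minkowski's inequality now gives $\nu_E\le\lambda\sqrt J+o(1)$. Also $\nu_1^2\le\sigma_1^2$, $\nu_0^2\le\E_P(\omega^2s^2)$ and $J\le k\sigma_0^2$. Thus $v\le v'+o(n^{-1})$, and \eqref{eq:need} follows from \eqref{eq:cs}.

\medskip\noindent\textbf{Least favorable pair.}
We may assume $c_*>0$ when proving (b) and (c). Otherwise, move $(\psi,\Delta)$ along the segment toward $(1,0)$ until $(t-2\lambda\Delta)/\tau_*$ is positive and as small as desired. This shrinks both hypotheses and changes $D$ by an arbitrarily small amount.

Take the two-point triple $(p,q,s)$ of Lemma~\ref{lem} for the present $k$. By \eqref{eq:ext},
\[
J=k^2\int\frac{s^2pq}{(p+kq)^2}\,p=\left(\frac{k\gamma\sigma_0}{1+k}\right)^2=\frac{h^2}{\Sigma^2}.
\]
Put $\zeta=\tau_*/\bar v$, so that $\zeta\sqrt J=\xi$ by \eqref{eq:id}. Define
\[
a_1=\frac{\zeta\sigma_1^2}{n_1},\qquad a_0(x)=\frac{\zeta\omega(x)s^2(x)}{n_0},\qquad a_E(x)=\frac{\zeta k\omega(x)\lambda^2s^2(x)}{\nec}.
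\]
Equality in \eqref{eq:vp} gives $a_1+\E_P(a_0)=\tau_*$. Furthermore, $a_0-a_E=\zeta\epsilon k\omega s^2$, so
\[
\E_Q\left\{\frac{(a_0-a_E)^2}{\lambda^2s^2}\right\}=\frac{\zeta^2\epsilon^2J}{\lambda^2}=\frac{\eta^2}{\lambda^2}=4\Delta^2 .
\]
Let $\mathbb P_1$ and $\mathbb P_0$ be two distributions of the data with these covariate laws and with conditionally normal outcomes, as follows.
\[
\begin{array}{lccc}
\toprule
&\mathcal T&\mathcal C&\mathcal E\\
\midrule
\text{Variance under both}&\sigma_1^2&s^2&\lambda^2s^2\\
\text{Mean under }\mathbb P_1&\tau_*&0&(a_0-a_E)/2\\
\text{Mean under }\mathbb P_0&\tau_*-a_1&a_0&(a_0+a_E)/2\\
\bottomrule
\end{array}
\]
Both satisfy Assumption~\ref{a2} with equality. Under $\mathbb P_0$ we have $\tau=0$, so $\mathbb P_0\in\mathcal H_0$. Under $\mathbb P_1$ we have $\tau=\tau_*$ and $g\equiv0$ in both analyses, so $\mathbb P_1\in\mathcal H_1$. The triple does not change with $n$ and the means are $O(n^{-1/2})$, so (R1) holds. Cell frequencies and cell means satisfy (R2).

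Given the covariates, $\Lambda=\log(d\mathbb P_1/d\mathbb P_0)$ has law $N(Z/2,Z)$ under $\mathbb P_1$, where
\[
Z=\frac{n_1a_1^2}{\sigma_1^2}+\sum_{i\in\mathcal C}\frac{a_0^2(X_i)}{s^2(X_i)}+\sum_{i\in\mathcal E}\frac{a_E^2(X_i)}{\lambda^2s^2(X_i)} .
\]
By \eqref{eq:id} and equality in \eqref{eq:vp},
\[
\E Z=\zeta^2v'=\zeta^2(\bar v-\epsilon J)=D^2+\eta\xi-\epsilon\xi^2=D^2 .
\]
For any test $\varphi\in[0,1]$ and any real $\ell$, we have the Neyman--Pearson bound
\begin{equation}\label{eq:np}
\E_1\varphi-e^\ell\,\E_0\varphi\le\E_1(1-e^{\ell-\Lambda})_+ .
\end{equation}
For this pair the right side equals $\E\,G_\ell(Z)$, where
\[
G_\ell(u)=\Phi\left(\frac{\sqrt u}{2}-\frac{\ell}{\sqrt u}\right)-e^\ell\,\Phi\left(-\frac{\sqrt u}{2}-\frac{\ell}{\sqrt u}\right).
\]

\medskip\noindent\textbf{Asymptotic converse: part (b).}
By the law of large numbers, $Z\to D^2$ in probability. Choose $\ell=Dz_{1-\alpha}-D^2/2$. Then $G_\ell(D^2)=\Phi(D-z_{1-\alpha})-e^\ell\alpha$. Since $G_\ell$ is bounded and continuous, \eqref{eq:np} proves (b).

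\medskip\noindent\textbf{Finite-sample converse: part (c).}
Write $x=z_{1-\alpha}\ge y=z_{1-\beta}>0$, $u_*=(x+y)^2$ and $\ell=(x^2-y^2)/2\ge0$. Then $G_\ell(u_*)=1-\beta-e^\ell\alpha$ and $G_\ell(0+)=0$. Differentiation gives
\[
G_\ell'(u)=\frac{\Phi'(\sqrt u/2-\ell/\sqrt u)}{2\sqrt u}>0,\qquad
(\log G_\ell')'(u)=\frac{4\ell^2-4u-u^2}{8u^2}.
\]
So, for some $u_0\ge0$, $G_\ell$ is convex on $[0,u_0]$ and concave on $[u_0,\infty)$. Since $2\ell\le u_*$, we have $u_0<u_*$.

Let $T$ be the tangent line to $G_\ell$ at $u_*$. By concavity, $T\ge G_\ell$ on $[u_0,\infty)$. The Mills ratio is decreasing, so $e^\ell\alpha=\Phi'(y)\,\alpha/\Phi'(x)\le\beta$. Therefore
\[
T(0)=1-\beta-e^\ell\alpha-\tfrac12(x+y)\Phi'(y)\ge1-2\beta-\tfrac12(x+y)\Phi'(y)\ge0 .
\]
By convexity, $T\ge G_\ell$ on $[0,u_0]$ as well. If $\E_0\varphi\le\alpha$ and $D^2<u_*$, then \eqref{eq:np} gives
\[
\E_1\varphi\le e^\ell\alpha+\E\,T(Z)=e^\ell\alpha+T(D^2)<e^\ell\alpha+T(u_*)=1-\beta .
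\]
Finally, if $0.0005\le\alpha\le\beta\le0.2$, then $x\le3.3$, $\Phi'(y)\le0.28$ and $y\Phi'(y)\le\Phi'(1)<0.25$. Hence $(x+y)\Phi'(y)<1.2\le2-4\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bin}}

\begin{proof}
\textbf{Part (a).}
Let $m_y(x)=\Pr\{Y(0)=y\mid X=x\}$, which is common to the two populations. Then $p_y=\int m_yp$. Put $q_y=\int m_yq$ and $r_y=\int m_y\sqrt{pq}$. These values are feasible, by Cauchy--Schwarz. By \eqref{eq:V} and Cauchy--Schwarz again,
\[
\frac{\theta_0(1-\theta_0)}{n_0}-\frac{V_0}{n}
=\frac{\nec}{n_0}\sum_y(y-\theta_0)^2\int\frac{m_y\,pq}{n_0p+\nec q}
\ge\frac{\nec}{n_0}\sum_y\frac{(y-\theta_0)^2r_y^2}{n_0p_y+\nec q_y}.
\]

Conversely, take any feasible $(q_y,r_y)$. For each $y$, form a block of covariate values on which $Y(0)=y$, with masses $p_y$ under $P$ and $q_y$ under $Q$. If $r_y=0$, give $P$ and $Q$ disjoint supports in the block. If $r_y=\sqrt{p_yq_y}>0$, use a single point. Otherwise, distribute the masses according to the extremal pair of Lemma~\ref{lem}, with overlap $r_y/\sqrt{p_yq_y}$, $\psi=1$ and $k=\nec q_y/(n_0p_y)$. In every case, $\sqrt{pq}$ has sum $r_y$ on the block and is a constant multiple of $n_0p+\nec q$ there. So equality holds above. The program is convex, because its terms are squares divided by positive affine functions and $\sqrt{p_yq_y}$ is concave in $q_y$.

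For the lower bound on the maximum, take $m_1\equiv\theta_0$ and the extremal pair with $\psi=1$. For the upper bound, use $\E_P(s)\ge\E\{|Y(0)-\theta_0|\mid S=1\}=2\theta_0(1-\theta_0)$ in Theorem~\ref{thm:var}.

\medskip\noindent\textbf{Part (c).}
Consider the random vector in $\mathbb R^6$ formed by the integrand in \eqref{eq:vB} and by $\mu_0$, $\mu_1$, $(\mu_1-\mu_0-\tau_*)^2$, $\sqrt L$ and $L$. Its mean lies in the convex hull of its range. By Carath\'eodory's theorem, seven points reproduce this mean.

Every feasible vector arises from a member of $\mathcal B$: take the vector as the covariate, set $q=pL$, and put the remaining $Q$-mass on one extra point. Lemma~\ref{lem} with $\psi=1$ therefore gives $\E\{(n_0+\nec L)^{-1}\}\le B(\phi)$, with equality possible. Taking $\mu_a\equiv\theta_a$ shows that $\vB\ge v_\phi$. For the upper bound, $\E\{\mu_1(1-\mu_1)\}\le\theta_1(1-\theta_1)$, and by Cauchy--Schwarz,
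\[
\E\frac{\mu_0(1-\mu_0)}{n_0+\nec L}=\E\frac{1/4-(\mu_0-1/2)^2}{n_0+\nec L}\le\frac{B(\phi)}4-\frac{(\theta_0-1/2)^2}{n_0+\nec}.
\]
Substituting $1/4=\theta_0(1-\theta_0)+(\theta_0-1/2)^2$ completes the bound.

\medskip\noindent\textbf{Part (b).}
Given the training half, the term added to $\hat\tau_1$ has mean zero, by randomization. Replacing $\hat d$ by $d$ therefore changes it by $o_p(n^{-1/2})$. The linearity argument for Theorem~\ref{thm:main} then applies, with $k=\nec/n_0$, $\Delta=0$ and summands
\[
Y-\mu_1+\bpA d,\qquad \omega R-(1-\bpA)d,\qquad k\omega R .
\]
The variance of the oracle estimator is
\[
\frac{\E_P(\varsigma_1^2)}{n_1}+\frac{\E_P(\omega\varsigma_0^2)}{n_0}+\frac{\V_P(d)}{\nrct}.
\]
On $\mathcal B$ this is the expectation in \eqref{eq:vB} with $L=q/p$, so it is at most $\vB$. The level and power claims follow.

For the converse, fix a small $\varepsilon'>0$. For each $n$, choose a seven-point vector whose value is within $\varepsilon'/n$ of $\vB$, and replace $\mu_a$ by $(1-\varepsilon')\mu_a+\varepsilon'\theta_a$. The new vector is feasible, and its means are bounded away from $0$ and $1$. Its value $v$ satisfies $v\ge\{1-O(\varepsilon')\}\vB$, because $n\vB\ge nv_\phi$ is bounded away from zero. Let $\mathbb P_1$ be the corresponding member of $\mathcal B$, with response probability $\theta_0$ at the extra point.

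Put $\zeta=(1+\varepsilon')\tau_*/v=O(n^{1/2})$. Define $\mathbb P_0$ by leaving $Q$ and the extra point unchanged and setting
\begin{gather*}
\mu_1'=\mu_1-\frac{\zeta\mu_1(1-\mu_1)}{n_1},\qquad
\mu_0'=\mu_E'=\mu_0+\frac{\zeta\mu_0(1-\mu_0)}{n_0+\nec L},\\
p'=p\left\{1-\frac{\zeta(d-\tau_*)}{\nrct}\right\}.
\end{gather*}
For large $n$ this is a valid drift-free distribution. Its treatment effect is
\[
\tau_*-\zeta v+O(n^{-1})=-\varepsilon'\tau_*+O(n^{-1})<0 .
\]
Both sequences have at most eight covariate values and are regular, using cell frequencies and cell means.

Under $\mathbb P_1$, the likelihood ratio $d\mathbb P_0/d\mathbb P_1$ of each observation has mean one and is uniformly $1+O(n^{-1/2})$. The sum of the variances of these ratios is
\[
\zeta^2\left[\frac{\E_P\{\mu_1(1-\mu_1)\}}{n_1}+\E_P\frac{\mu_0(1-\mu_0)}{n_0+\nec L}+\frac{\V_P(d)}{\nrct}\right]+o(1)=\zeta^2v+o(1).
\]
Pass to a subsequence along which $\zeta^2v\to u\in(0,\infty)$. A second-order expansion of the logarithm and Lindeberg's theorem show that $\Lambda$ converges in law to $N(u/2,u)$ under $\mathbb P_1$. The right side of \eqref{eq:np} thus converges to $G_\ell(u)$. With $\ell=\sqrt u\,z_{1-\alpha}-u/2$, the limiting power is at most $\Phi(\sqrt u-z_{1-\alpha})$. Since $\zeta\sqrt v\le\{1+O(\varepsilon')\}\tau_*\vB^{-1/2}$, taking $\varepsilon'$ small proves the claim.
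\end{proof}

\subsection{Proof of Theorem~\ref{thm:con}}

\begin{proof}
Take $k=\nec/n_0$. Let $\mu_{W,1}$ and $\sigma_{W,1}^2$ be the mean and variance of $W$ in the RCT, and let $\sigma_W^2$ be its pooled variance. Under \eqref{eq:lin},
\[
\sigma_Y^2=\sigma_e^2+b^2\sigma_{W,1}^2,\qquad \frac{b^2\sigma_W^2}{\sigma_e^2}=\frac{\rho^2}{1-\rho^2}.
\]
Lemma~\ref{lem} with $\psi=1$, together with $\omega\le1$, gives
\[
\frac{V_0}{n}=\frac{\E_P[\omega\{\sigma_e^2+b^2(W-\mu_{W,1})^2\}]}{n_0}
\le\sigma_e^2B(\phi)+\frac{\sigma_Y^2-\sigma_e^2}{n_0}=\sigma_Y^2B\left(\frac{\phi\sigma_e}{\sigma_Y}\right).
\]
The law of total variance gives $\sigma_W^2\ge\bpS\sigma_{W,1}^2$. Hence
\[
\frac{\sigma_Y^2}{\sigma_e^2}=1+\frac{\rho^2}{1-\rho^2}\,\frac{\sigma_{W,1}^2}{\sigma_W^2}\le1+\frac{\rho^2}{\bpS(1-\rho^2)},
\]
that is, $\phi\sigma_e/\sigma_Y\ge\gamma_\rho$. As $B$ is decreasing, the upper bound follows.

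For sharpness, fix $\phi'\in(\phi,1)$ and take the extremal pair of Lemma~\ref{lem} for $(\phi',\psi=1)$. Add a third point with mass $1/j$ under $P$ and $e^{-j}/j$ under $Q$, and rescale the other masses. As $j\to\infty$, the overlap tends to $\phi'$ and $\E_P(\omega)/n_0\to B(\phi')$. At the new point $W=j+O(1)$ and $\omega\to1$, while $W$ stays bounded at the other two points. Therefore
\[
\sigma_{W,1}^2\sim j,\qquad \sigma_W^2\sim\bpS j,\qquad \E_P\{\omega(W-\mu_{W,1})^2\}\sim j .
\]
For each $j$, choose $b$ and $\sigma_e$ to match $\rho$ and $\sigma_Y$. All the inequalities above, with $\phi'$ in place of $\phi$, become equalities in the limit. Letting $\phi'\downarrow\phi$ completes the proof.
\end{proof}

\end{document}
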